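# Sharp large deviations for hyperbolic flows in exponentially small and in arbitrarily small intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gibbs measure of the set where $\int_0^TG(\varphi_tx)\,dt-aT$ lies in a very short interval. For a transitive $C^\infty$ Anosov flow in any dimension and a smooth $G$, we obtain the sharp asymptotic in exponentially small intervals, provided no nontrivial combination $t_0+t_1G$ comes from a closed 1-form. Nothing is assumed about holonomies or distortion, $G$ need not be constant on stable leaves, and the condition on closed forms cannot be dropped. For any basic set and any flow independent Hölder $G$ whose level sets are null along orbits, we prove the sharp lower bound for intervals of every length, and the matching upper bound for most $a$.

## 1. Introduction

Consider a basic set $\Lambda$ of a $C^2$ Axiom A flow $\varphi_t$, with generator $X$, on a compact connected manifold $M$. Let $F,G$ be real Hölder functions on $\Lambda$, let $m_F$ be the equilibrium state of $F$, and write $\Pr$ for the pressure. Put
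$$G^T(x)=\int_0^TG(\varphi_tx)\,dt,\qquad \beta(\xi)=\Pr(F+\xi G)-\Pr(F).$$
We always suppose that $G$ is not cohomologous to a constant, so that $\beta''>0$. For $a\in\Gamma_G=\beta'(\mathbb R)$ define $\xi(a)$ by $\beta'(\xi(a))=a$, and let $\gamma(a)=\beta(\xi(a))-a\xi(a)$. We compare the measures
$$P_{T,a}(E)=m_F\{G^T-aT\in E\},\qquad Q_{T,a}(E)=\frac{C(a)e^{\gamma(a)T}}{\sqrt{2\pi T\beta''(\xi(a))}}\int_Ee^{-\xi(a)y}\,dy,$$
where $C(a)>0$ is defined in Section 6. Two notions of independence are needed.

**Definition 1.1.** $G$ is *flow independent* if $t_0+t_1G$ has integer integrals over all closed orbits only when $t_0=t_1=0$.

This follows from the condition of the same name in [PS3].

**Definition 1.2.** For $\Lambda=M$, a smooth $G$ is *strongly independent* if $t_0+t_1G=\varpi(X)$, with $\varpi$ a smooth closed 1-form, only when $t_0=t_1=0$.

If the first Betti number $b_1(M)$ is at most one, flow independence implies strong independence, because a nonzero multiple of $\varpi$ has integer periods.

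**Theorem 1.3.** *Let $\varphi_t$ be a transitive $C^\infty$ Anosov flow, $F$ Hölder, $G\in C^\infty(M)$ strongly independent, and $J\subset\Gamma_G$ compact. There is $\epsilon>0$ such that, uniformly in $a\in J$ and in intervals $I\subset[-1,1]$,*
$$P_{T,a}(I)=Q_{T,a}(I)\big(1+O(1/T)\big)+O\big(e^{(\gamma(a)-2\epsilon)T}\big).\tag{1.1}$$
*In particular,*
$$m_F\{|G^T-aT|<e^{-\epsilon T}\}=\frac{\sqrt2\,C(a)\,e^{-\epsilon T}}{\sqrt{\pi T\beta''(\xi(a))}}\,e^{\gamma(a)T}\big(1+O(1/T)\big).$$

The second result has no restriction on the basic set or on the size of the window.

**Theorem 1.4.** *Let $\Lambda$ be any basic set and $F,G$ Hölder, with $G$ flow independent. Suppose that $\{t:G(\varphi_tx)=c\}$ has Lebesgue measure zero for all $x\in\Lambda$ and $c\in\mathbb R$. For each compact $J\subset\Gamma_G$ there are $\delta_T\to0$ such that:*

*(a) For all $a\in J$ and all Borel sets $E\subset[-1,1]$,*
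$$(1-\delta_T)Q_{T,a}(E)\le P_{T,a}(E)\le Q_{T,a}(E)+\delta_TQ_{T,a}([-1,1]).$$

*(b) For all $a\in J$ outside a set of Lebesgue measure at most $\delta_T$,*
$$\sup_{0<\rho\le1}\left|\frac{P_{T,a}((-\rho,\rho))}{Q_{T,a}((-\rho,\rho))}-1\right|\le\delta_T.$$

The third result shows that Theorem 1.3 fails if one drops strong independence, smoothness, or the smallness of $\epsilon$.

**Theorem 1.5.** *(a) Let $\varphi_t$ be a mixing $C^\infty$ Anosov flow and $G=\mathrm{const}+\varpi(X)$ with $d\varpi=0$. There is $u\in C^\infty(M)$ such that, for the function $G+Xu$ and every $F$, one has $P_{T,a_T}(\{0\})\ge cT^{-b_1(M)}$ for some $a_T\to\int G\,dm_F$.*

*(b) For the geodesic flow of a closed hyperbolic surface, with the Liouville measure, there is a Hölder $G$ such that no nontrivial $t_0+t_1G$ is cohomologous to any $\varpi(X)$, and yet $P_{T,a_T}(\{0\})\ge T^{-C}$ for some $a_T\to\int G\,dm_F$.*

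*(c) For $\varphi_t,G$ as in Theorem 1.3 and any $\epsilon>0$, there are $F$ and $a\in\Gamma_G$ such that $P_{T,a}(I_T)/Q_{T,a}(I_T)$ is unbounded, where $I_T=(-e^{-\epsilon T},e^{-\epsilon T})$.*

If the strong foliations are not jointly integrable, then $1$ is not of the form $\varpi(X)$. For such flows we obtain a criterion: *(1.1) holds for all smooth functions cohomologous to $G$ if and only if $G$ is strongly independent.* We do not obtain (1.1) for general basic sets, and our $\epsilon$ is not explicit.

Fixed intervals were treated by Waddington [W], and mixing local limit theorems by Dolgopyat and Nándori [DN]. Dong and Qiao [DQ] give expansions for homogeneous flows and fixed test functions. Shrinking intervals in discrete time were studied in [PoS], [PS1], [PS2].

The closest result is Theorem 1.3 of Petkov and Stoyanov [PS3]. It states the leading term of (1.1) for $I=(-e^{-\epsilon n},e^{-\epsilon n})$ and $T\ge n-q$. It assumes Lipschitz holonomies, a local non-integrability condition, regular distortion, and that $G$ is flow independent and constant on the stable leaves of Markov boxes. The case of general $G$ is left open there, and for $I_T$ the two bounds differ by a factor $e^{2\epsilon}$. We do not use the results of [PS3]. In fact that theorem needs an additional hypothesis on $G$; see Remark 8.1.

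Theorem 1.3 rests on a Dolgopyat estimate with two frequencies (Theorem 2.1). We approximate the temporal function by polynomials in the jets of stable manifolds. Such *templates* come from Tsujii and Zhang [TZ] and, in higher order, from Eskin, Potrie and Zhang [EPZ], both in dimension three. In higher dimension we encode the linear relations among the templates in an exterior product, and we control its distortion by a drift inequality.

The cancellation argument is Dolgopyat's [D], applied to rectangles of many shapes as in Dyatlov and Jin [DJ]. For contact flows and frame flows, Wu [Wu] also passes from a power lower bound to many good scales, by a different argument. The role of closed forms was identified by Gogolev and Rodriguez Hertz [GR]. Theorem 1.4 needs no estimate at large frequencies. It uses the smoothing produced by sliding an orbit segment along itself.

Section 2 contains definitions. Sections 3–5 prove the spectral estimate. Section 6 treats the Laplace transform for functions that vary along stable leaves. Theorems 1.3 and 1.4 are proved in Section 7, and Theorem 1.5 in Section 8.

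## 2. Definitions and Ruelle operators

### 2.1. Symbolic coding

We use the coding of [B], [BR]. It consists of rectangles $R_i$ in smooth transversal discs, a mixing subshift $(\Sigma,\sigma)$, a Hölder map $\pi:\Sigma\to\bigcup R_i$ and a return time $\tau$. Normalize $\Pr(F)=0$, and let $f,g$ be the integrals of $F,G$ over one return. Then $m_F$ is the image of $\mu\times dt/\int\tau\,d\mu$, where $\mu$ is the equilibrium state of $f$.

Words $\mathbf u,\mathbf v,\mathbf w$ and their concatenations are always admissible. For a Gibbs measure there is $p_*>0$ such that, for each symbol $i$,
$$\mu[\mathbf wi]\ge p_*\mu[\mathbf w],\qquad\mu[i\mathbf w]\ge p_*\mu[\mathbf w].\tag{2.1}$$

By Sinai's lemma [PP, Proposition 1.2], $(\tau,g)$ is cohomologous to a function $\phi:\Sigma^+\to\mathbb R^2$. Its components lie in the usual Lipschitz space $\mathcal F_\theta$, for $\theta$ close to $1$. Write $L_fh(x)=\sum_{\sigma y=x}e^{f(y)}h(y)$.

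**Theorem 2.1.** *Assume the hypotheses of Theorem 1.3, and let $f$ range over a compact set of real functions in $\mathcal F_\theta$ with zero pressure. For $\zeta\in\mathbb R^2\setminus\{0\}$, the spectral radius of $L_{f+i\zeta\cdot\phi}$ is less than $1$. Moreover, there are $C,c>0$ such that*
$$\|L^m_{f+i\zeta\cdot\phi}\|_\theta\le C|\zeta|^2e^{-cm}\qquad(m\ge0,\ |\zeta|\ge C).$$

Until the end of Section 5 these hypotheses are in force. We fix a unit vector $\hat\zeta\in\mathbb R^2$, and all estimates are uniform in $\hat\zeta$.

### 2.2. The temporal function

For $x,y\in\Sigma$ with $x_0=y_0$, let $[x,y]$ have the past of $x$ and the future of $y$. Set
$$\Delta(x,y)=\sum_{l\in\mathbb Z}\big(\phi(\sigma^lx)+\phi(\sigma^ly)-\phi(\sigma^l[x,y])-\phi(\sigma^l[y,x])\big),$$
$$\kappa(\mathbf w)=\max_{x,y\in[\mathbf w]}|\hat\zeta\cdot\Delta(x,y)|.$$
Coboundaries do not change $\Delta$. We have $\kappa(\mathbf{uwv})\le\kappa(\mathbf w)$, and $\kappa(\mathbf w)$ decays exponentially in $|\mathbf w|$.

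Cover $M$ by finitely many flow boxes with transversal coordinates $(u,s)$. Choose them so that weak unstable plaques $W$ are graphs over $u$ and weak stable plaques $V$ are graphs over $s$, with small slopes.

Put $\mathbf G=(1,G)$. On each plaque define a *primitive* $\eta$, up to an additive constant, by $X\eta=\mathbf G$ and, for $z,z'$ on one strong leaf,
$$\eta_W(z)-\eta_W(z')=\int_{-\infty}^0\big(\mathbf G(\varphi_tz)-\mathbf G(\varphi_tz')\big)dt,$$
$$\eta_V(z)-\eta_V(z')=-\int_0^\infty\big(\mathbf G(\varphi_tz)-\mathbf G(\varphi_tz')\big)dt.$$
The plaques and normalized primitives are bounded in every $C^k$, and depend Hölder continuously on the base point in $C^0$. By interpolation they are $\alpha$-Hölder in every $C^k$, with $\alpha>0$ independent of $k$.

Let $S(W,V)$ be the constant value of $\eta_W-\eta_V$ on $W\cap V$. Splitting the series at $l=0$ shows that $\Delta(x,y)$ is the alternating sum of $S$ over the four pairs of plaques through $\pi x$ and $\pi y$. If $V_z$ is the stable plaque through $z$, put
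$$\psi_{W,W'}(z)=\hat\zeta\cdot\big(S(W',V_z)-S(W,V_z)\big),\qquad z\in W.$$
This function is $\alpha$-Hölder. Up to constants, it is unchanged when $z,W,W'$ are moved by the flow.

**Lemma 2.2** (cf. [GR]). *There are arbitrarily close plaques $W,W'$ for which $\psi_{W,W'}$ is not locally constant.*

*Proof.* Otherwise, in a small product neighbourhood, we can normalize the primitives so that $\hat\zeta\cdot S=0$. The functions $\hat\zeta\cdot\eta$ then define one function $U$ which is uniformly smooth along the weak unstable and the strong stable plaques. By Journé's lemma [J], such a function is smooth. The form $dU$ does not depend on the normalization. It therefore defines a global closed form with $\varpi(X)=\hat\zeta\cdot\mathbf G$, a contradiction. ∎

### 2.3. Pieces of unstable leaves

Use a metric in which $\varphi_{-t}$ contracts strong unstable leaves by $e^{-\lambda t}$, and fix a small $\rho>0$. A *piece* is a subset $Y$ of such a leaf with diameter at most $\rho/2$. Its $\rho$-neighbourhood in the leaf is denoted by $\hat Y$. If $Y'\subset\varphi_tY$ and $t\ge0$, then $\hat Y'\subset\varphi_t\hat Y$.

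By Sinai's lemma and averaging, there is a Hölder $\chi$ such that $\tau^-=\tau+\chi\circ\sigma-\chi$ is positive and depends only on the *past* $p=(x_l)_{l\le0}$. The set
$$Y(p)=\{\varphi_{\chi(x)}\pi x:\ x\text{ has past }p\}$$
is a piece, once a large constant is subtracted from $\chi$. We call it a *Markov piece*.

The set $\varphi_{\tau^-(p)}Y(p)$ is the union of the pieces $Y(pi)$, and each $Y(p)$ contains a ball of fixed radius. Consequently, for every $\delta>0$:

- **(M1)** within distance $\delta$ of any point of $Y(p)$ there is a ball of radius $c_\delta$ contained in $Y(p)$;
- **(M2)** every unstable ball of radius $\delta$ contains some $\varphi_{-t}\hat Y(p)$ with $0\le t\le C_\delta$.

## 3. Representation of the temporal function

We use two large integers, first $k$ and then $r$. The letter $A$ denotes constants $\ge1$ which may depend on $k$ but **not on $r$**. The constants $C,c$ may depend on both.

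### 3.1. Templates

Given an unstable plaque $W$, subtract its graph from $s$, so that $W=\{s=0\}$. For $z\in W$ with coordinate $u_0$, write on the transversal
$$V_z=\{u=u_0+q(s)\},\qquad\eta_{V_z}=\mathrm{const}+\tilde q(s),\qquad q(0)=0,\quad\tilde q(0)=0.$$
Regard the Taylor coefficients of $(q,\tilde q)$ of order $j$ as variables of weight $j$. Let $\mathcal E_z$ be the space of polynomials of weight at most $k$ in these variables, and let $\mathsf 1$ be the constant polynomial. Let $\mathbf t(z)\in\mathcal E_z^*$ be evaluation at the actual coefficients. The section $\mathbf t$ is bounded and $\alpha$-Hölder, and it depends continuously on $W$.

The flow holonomy between two boxes has the form $(u,s)\mapsto(U(u,s),N(u,s)s)$ with $N$ invertible, and it adds a smooth function to the primitives. In the series $s'=N(u_0+q(s),s)s$, and hence in its inverse, the coefficients of order $j$ have weight at most $j-1$. So the new variables of order $j$ are polynomials of weight at most $j$ in the old ones, depending smoothly on $u_0$. The same holds for the inverse holonomy.

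Thus $\mathcal E$ is a smooth vector bundle over each unstable leaf. The flow acts on it by linear isomorphisms and preserves $\mathbf t$. It also acts on the bundles obtained from $\mathcal E$ by taking exterior powers and leafwise 1-jets.

If $Y'\subset\varphi_tY$, a section $\Theta$ over $\hat Y$ is transported to $\Theta'=\mathcal A_t\cdot(\Theta\circ g_t)$ over $\hat Y'$, where $g_t$ represents $\varphi_{-t}$. The map $g_t$ is a composition of uniformly smooth contractions, and $\mathcal A_t$ is a product of uniformly smooth invertible matrices. The chain and Leibniz rules give
$$\|Dg_t\|_{C^r}\le Ce^{-\lambda t},\qquad\|\mathcal A_t^{\pm1}\|_{C^{r+1}}\le Ce^{At}.\tag{3.1}$$

**Lemma 3.1.** *If $W'$ is $\delta$-close to $W$, there is a section $\mathsf a$ of $\mathcal E$ with $\|\mathsf a\|_{C^{r+1}}\le C$ and $|\psi_{W,W'}-\mathbf t(\mathsf a)|\le C\delta^{k/2}$.*

*Proof.* By interpolation, $W'=\{s=\delta^{1/2}h(u)\}$ with $h$ bounded in every $C^l$. Let $s(v)$ solve $s=vh(u_0+q(s))$. Up to a constant, $\psi_{W,W'}(z)$ is the value at $v=\delta^{1/2}$ of
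$$\hat\zeta\cdot\big(\eta_{W'}(u_0+q(s(v)))-\tilde q(s(v))-\eta_W(u_0)\big).$$
This function of $v$ has uniformly bounded derivatives. Since $s(v)=O(v)$, its Taylor coefficient of order $j$ at $0$ is a polynomial of weight at most $j$. The coefficients of that polynomial are polynomials in the derivatives of $h,\eta_W,\eta_{W'}$ at $u_0$. Take for $\mathsf a$ the Taylor polynomial of order $k$. ∎

### 3.2. Distortion of smooth sections

Let $\Theta=(\Theta_\nu)$ be a family of sections, over $\hat Y$, of one of these bundles. Denote by $|\Theta(z)|$, $|\mathsf J^l\Theta(z)|$ and $\|\Theta\|$ the suprema over $\nu$ of the value, the $l$-jet and the $C^r(\hat Y)$ norm. Define the *distortion*
$$\mathcal D(\Theta)=\|\Theta\|\big/\inf_{\hat Y}|\Theta|\ \ge1.$$
For $Y'\subset\varphi_tY$, (3.1) gives
$$\mathcal D(\Theta')\le Ce^{At}\mathcal D(\Theta).\tag{3.2}$$
If moreover $|\mathsf J^{r-1}\Theta(z)|\le e^{-r\lambda t}\|\Theta\|$ at some $z\in\varphi_{-t}Y'$, then
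$$\mathcal D(\Theta')\le Ce^{(A-r\lambda)t}\mathcal D(\Theta).\tag{3.3}$$
Indeed, by Taylor's formula $|D^l\Theta|\le Ce^{-(r-l)\lambda t}\|\Theta\|$ on $\varphi_{-t}\hat Y'$. In the chain rule $D^l\Theta$ is multiplied by $O(e^{-l\lambda t})$.

**Lemma 3.2.** *Given $B,\varepsilon>0$ and $r$ large enough, there is $\delta>0$ such that the following holds for large $n$. Let $\Theta_j$, $0\le j\le n$, be the transports of $\Theta_0$ to the pieces $Y_j=\{\varphi_jz\}$, and suppose $\mathcal D(\Theta_0)\le e^{Bn}$. Then for all but $\varepsilon n$ values of $j$,*
$$\inf_{\hat Y_j}|\mathsf J^{r-1}\Theta_j|\ge\delta\|\Theta_j\|.\tag{3.4}$$

*Proof.* Divide time into blocks of a length $l$ so large that $C\le e^l$ in (3.2) and (3.3). Since $\mathcal D\ge1$, the blocks to which (3.3) applies have total length at most $(A+B+1)n/(r\lambda)$. This is less than $\varepsilon n/2$ for large $r$.

At the start $j$ of any other block, $|\mathsf J^{r-1}\Theta_j|\ge c\|\Theta_j\|$ on a ball of fixed radius about $\varphi_jz$. After a fixed time $l'$ this ball covers the whole $\rho$-ball. Since the flow acts invertibly on jets, (3.4) holds at the times in $[j+l',j+l'+l)$. ∎

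A *random continuation* of a past is one in which each admissible next symbol has conditional probability at least $p_*$.

**Lemma 3.3.** *Given $K>0$ and $r$ large enough, there are $L,\vartheta,C>0$ with the following property. If $\Theta'$ is the transport of $\Theta$ from $Y(p)$ along a random continuation of length $L$, then*
$$\mathbb E\,\mathcal D(\Theta')^\vartheta\le e^{-\vartheta KL}\mathcal D(\Theta)^\vartheta+C.$$

*Proof.* Use blocks of $l$ symbols, with $l$ large. Each block multiplies $\mathcal D$ by at most $e^{Al}$. Call a block *flat* if, at its start,
$$|\mathsf J^{r-1}\Theta|\le e^{-r\lambda l\max\tau^-}\|\Theta\|$$
on the whole current piece. By (3.3), for large $r$, a flat block multiplies $\mathcal D$ by at most $e^{-(A+2K+2)l}$.

Suppose a block is not flat. By (M1) and interpolation on a ball, $|\Theta|\ge c\|\Theta\|$ at some point of the piece, and hence in a neighbourhood of fixed size. Following the itinerary of that point gives a word, of a fixed length $l'\in l\mathbb N$, after which $\mathcal D\le C$. This word occurs with conditional probability at least $\pi_*=p_*^{l'}$.

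Let $L=ml'$. Either half of the blocks are flat, or there are at least $m/2-1$ successive disjoint trials for such a word. A successful trial bounds $\mathcal D(\Theta')$ by a constant depending on $L$. Hence
$$\mathbb E\,\mathcal D(\Theta')^\vartheta\le\Big(e^{-\vartheta(K+1)L}+(1-\pi_*)^{m/2-1}e^{\vartheta AL}\Big)\mathcal D(\Theta)^\vartheta+C_L.$$
Choose $\vartheta$ so that $(1-\pi_*)^{1/4}e^{\vartheta(A+K+1)l'}\le1$, and then choose $m$ large. ∎

### 3.3. Relations and models

A *relation* is a section $\mathsf a$ of $\mathcal E$, over an open subset of an unstable leaf, with $\mathbf t(\mathsf a)=0$. Consider the largest number of pointwise independent $C^l$ relations, over all open subsets of all leaves. It is nonincreasing in $l$, so it equals a constant $m$ for $l\ge r_0$. We take $r\ge r_0+3$.

Fix $m$ independent $C^{r+1}$ relations on some ball, and let $\Omega$ be their exterior product ($\Omega=1$ if $m=0$). We use the same letter for its transports. By transitivity, these are defined on balls of radius $2\rho$ whose centres are dense in $M$. By (M2), for each word $\mathbf w$, one of them is defined on some $\hat Y(p)$ with $p$ ending in $\mathbf w$, after a time $O(|\mathbf w|)+C$.

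For a section $\mathsf a$ put
$$\psi=\mathbf t(\mathsf a),\qquad\Xi=\mathsf a\wedge\Omega,\qquad\Xi_0=\mathsf 1\wedge\Omega,\qquad\Theta=\mathsf J^1\Xi\wedge\mathsf J^1\Xi_0.$$
Contraction with $\mathbf t$ gives $\iota_{\mathbf t}\Xi=\psi\Omega$ and $\iota_{\mathbf t}\Xi_0=\Omega$. In particular $|\Xi_0|\asymp|\Omega|$.

**Lemma 3.4.** *Let $B$ be a ball of radius in $[1/D,\rho]$ on which $\|\Omega\|_{C^r}\le D$ and $|\Omega|\ge1/D$. Then for some $b\in\mathbb R$,*
$$\|\Xi-b\Xi_0\|_{C^{r-1}(B)}+\|\psi-b\|_{C^\alpha(B)}\le C_D\|\Theta\|_{C^r(B)}.$$

*Proof.* Write $\mathsf J^1\Xi=h\,\mathsf J^1\Xi_0+(Z_0,Z_1)$, with the last term orthogonal to $\mathsf J^1\Xi_0$. Then $\|(Z_0,Z_1)\|_{C^{r-1}}\le C_D\|\Theta\|_{C^r}$. Comparing $\Xi=h\Xi_0+Z_0$ with $d\Xi=h\,d\Xi_0+Z_1$ gives
$$dh\otimes\Xi_0=Z_1-dZ_0.$$
Thus $\|dh\|_{C^{r-2}}\le C_D\|\Theta\|_{C^r}$. Take for $b$ a value of $h$, and use $(\psi-b)\Omega=\iota_{\mathbf t}(\Xi-b\Xi_0)$. ∎

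A *model* on $Y$ consists of $\Omega$ and a family $(\mathsf a_\nu)$ over $\hat Y$. Its distortion, size and oscillation are
$$\mathcal D=\max(\mathcal D(\Omega),\mathcal D(\Theta)),\qquad\mathcal N=\inf_{\hat Y}\frac{|\Theta|}{|\Omega|^2},\qquad\mathrm{osc}=\sup_\nu\operatorname{osc}_Y\psi_\nu.$$
Transport for time $t$ multiplies $\mathcal N$ by at least $ce^{-At}$.

The following device bounds the initial distortion. Suppose that $\Omega$ has been transported for a time at most $An+C$, and that $\|\mathsf a_\nu\|_{C^{r+1}}\le Ce^{An}$. Add to the family the *auxiliary section* $e^{-An}u_1\mathsf 1$, where $u_1$ is a coordinate. For this section $|\Theta|\ge ce^{-An}|\Omega|^2$ everywhere. Hence, with a larger $A$,
$$\mathcal D\le Ce^{An}.\tag{3.5}$$

**Lemma 3.5.** *A model on a Markov piece with $\mathcal D\le D$ satisfies $\mathrm{osc}\ge\mathcal N/C_D$ and $|\psi_\nu(z)-\psi_\nu(z')|\le C_D\mathcal N\,d(z,z')^\alpha$ on that piece.*

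*Proof.* Normalize $\|\Omega\|=\|\Theta\|=1$, so that $\mathcal N\asymp_D1$. The Hölder bound is Lemma 3.4.

Suppose $\mathrm{osc}\to0$ along a sequence of models. In each piece take a ball of fixed radius, and a member of the family with $|\Theta_\nu|\ge1/(2D)$ at its centre. Subtract a multiple of $\mathsf 1$ so that $\psi_\nu$ vanishes at the centre. This does not change $\Theta_\nu$, and $\Xi_\nu$ is now bounded in $C^{r-1}$ by Lemma 3.4.

A subsequence converges in $C^{r-2}$ to a section $\Xi$ over a ball in a limit leaf. It is pointwise decomposable, it is not identically zero, and $\iota_{\mathbf t}\Xi=0$. Where $\Xi\neq0$, it spans a $C^{r-2}$ subbundle of rank $m+1$ in $\ker\mathbf t$. This contradicts the choice of $m$. ∎

Apply Lemma 3.3 in the direct sum of the two bundles containing $\Omega$ and $\Theta$. The quantity $\mathcal V=\mathcal D(\Omega)^\vartheta+\mathcal D(\Theta)^\vartheta$ then satisfies $\mathbb E\mathcal V'\le e^{-\vartheta KL/2}\mathcal V$ whenever $\mathcal V$ exceeds some constant $\mathcal V_0$. Call a model *tame* if $\mathcal V\le\mathcal V_0$. Iterating, we get, along a random continuation,
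$$\mathbb P\{\text{no tame model at the times }L,2L,\ldots\le s\}\le C\mathcal D^\vartheta e^{-\vartheta Ks/2}.\tag{3.6}$$
In particular, some continuation of length at most $2K^{-1}\log\mathcal D+C$ is tame. By Lemma 3.5, every model on a Markov piece therefore satisfies
$$\mathrm{osc}\ge c\,\mathcal N\,\mathcal D^{-A/K}.\tag{3.7}$$

## 4. Lower bounds for the temporal function

### 4.1. Arbitrary words

**Proposition 4.1.** *There is $C_1\ge1$ such that $\kappa(\mathbf w)\ge e^{-C_1|\mathbf w|}$ for all nonempty words $\mathbf w$.*

*Proof.* **Step 1: an orbit with slow decay.** The constants $C_0,c_0$ in this step do not depend on $k$ or $r$. Fix $\rho_1=(1-e^{-\lambda})\rho/4$.

By Lemma 2.2, some $\psi=\psi_{W,W'}$ is nonconstant on a closed unstable ball $B_0$ of radius $\rho_1$. Moving $W$ slightly, we may assume that $\Omega$ is defined on the concentric ball of radius $2\rho$. By compactness of the unit circle, finitely many such choices serve all $\hat\zeta$, with $\operatorname{osc}_{B_0}\psi\ge c$.

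Let $e^{\lambda_1}$ bound the expansion of $\varphi_1$, and put $\alpha_0=\alpha\lambda/(2\lambda_1)$. We construct closed balls $B_j$ of radius $\rho_1$. Let $h_j$ be the $\alpha_0$-Hölder seminorm of $\psi_j=\psi\circ\varphi_{-j}$ on $B_j$. Since $\alpha_0<\alpha$, it is attained at some pair $z',z''$.

If $d(z',z'')\le e^{-\lambda_1}\rho_1$, centre $B_{j+1}$ at $\varphi_1z'$. Then $h_{j+1}\ge e^{-\alpha\lambda/2}h_j$.

Otherwise call $j$ a *peak*. In this case $\operatorname{osc}_{B_j}\psi_j\ge ch_j$. Divide the geodesic from $z'$ to $z''$ into boundedly many arcs of length at most $e^{-\lambda_1}\rho_1$. Apply the previous rule to the endpoints of an arc with the largest increment. This gives $h_{j+1}\ge e^{-C_0}h_j$, where we take $C_0\ge\alpha\lambda$.

We have $ce^{-C_0j}\le h_j\le Ce^{-\alpha\lambda j}$. The upper bound forces at least $3c_0n-C$ peaks before time $n$, where $c_0=\alpha\lambda/(6C_0)$. So for large $n$ there are at least $c_0n$ peaks in $[c_0n,n]$. The centres of the $B_j$, pulled back by $\varphi_{-j}$, converge to a point $z$ with $B_j\subset B(\varphi_jz,\rho/2)$.

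**Step 2: a model.** At time $j_0=\lceil c_0n\rceil$ the two plaques are exponentially close. Choose $k$ so that Lemma 3.1 approximates $\psi_{j_0}$ on $B(\varphi_{j_0}z,\rho)$ with error $O(e^{-(C_0+2)n})$. Add an auxiliary section of the same size, and transport this model along the orbit of $z$.

By (3.5) and Lemma 3.2, for large $r$ there is a peak $j\in[j_0,n]$ at which both $\Omega$ and $\Theta$ satisfy (3.4). We claim that at this time, for large $n$,
$$\|\Theta\|\ge c\,h_j\|\Omega\|^2.\tag{4.1}$$

Suppose not, and pass to a subsequence as $n\to\infty$. Then $\Omega/\|\Omega\|$ converges in $C^{r-1}$ to a section $\Omega_\infty$ whose $(r-1)$-jet vanishes nowhere. Modulo constants, $\psi_j/h_j$ converges uniformly on $B_j$ to a function $\psi_\infty$. This limit is nonconstant, because $j$ is a peak. The approximation error is $o(h_j)$, so Lemma 3.4 shows that $\psi_\infty$ is locally constant where $\Omega_\infty\ne0$.

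Near any point, some component of $\Omega_\infty$ has a nonzero directional derivative of some order less than $r$, for an open cone of directions. By Rolle's theorem, short segments in these directions contain finitely many zeros of $\Omega_\infty$. The continuous function $\psi_\infty$ is therefore constant on these segments. So it is locally constant, hence constant on the ball. This contradiction proves (4.1).

**Step 3: inserting a word.** By (3.4) and interpolation, $|\Theta|\ge c\|\Theta\|$ on a ball of fixed radius. By (4.1) and (M2), after a bounded time we obtain a model on a Markov piece $Y(p)$ with
$$\mathcal N\ge ce^{-C_0n},\qquad\mathcal D\le Ce^{An}.$$

Prolong $p$ by a bounded word so that its plaque meets a stable fibre of $R_{p_0}$ at a definite distance from the boundary of that fibre. The image of $W'$ is exponentially close to this plaque. It is therefore the plaque of another past with the same last symbol, and increments of $\psi$ on $Y(p)$ are values of $\pm\hat\zeta\cdot\Delta$.

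Now append a bounded connecting word, followed by $\mathbf w$. This multiplies $\mathcal N$ by at least $ce^{-A|\mathbf w|}$. Take $n=\lceil2A|\mathbf w|\rceil$, with this value of $A$. For $K$ and $r$ large, (3.7) gives
$$\mathrm{osc}\ge ce^{-(C_0+1)n}.$$
This is much larger than the approximation error and the auxiliary section. Hence $\kappa(\mathbf w)\ge ce^{-(C_0+1)n}$ for long words. Short words follow by monotonicity. ∎

### 4.2. Typical words

Fix $c_1\in(0,1]$ so small that $\kappa(\mathbf w)\le Ce^{-4c_1|\mathbf w|}$, $4c_1\le\alpha\lambda\min\tau^-$ and $\theta\le e^{-c_1}$. Put
$$\tilde\kappa(\mathbf w)=\max_{\mathbf u,\mathbf v}e^{c_1(|\mathbf u|+|\mathbf v|)}\kappa(\mathbf{uwv}).$$
Then
$$\tilde\kappa(\mathbf{uwv})\le e^{-c_1(|\mathbf u|+|\mathbf v|)}\tilde\kappa(\mathbf w),\tag{4.2}$$
$$e^{-C_1|\mathbf w|}\le\kappa(\mathbf w)\le\tilde\kappa(\mathbf w)\le Ce^{-4c_1|\mathbf w|}.\tag{4.3}$$

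Fix a large integer $n$. A word is *critical* if $\tilde\kappa(\mathbf w)\le e^{-n}$ and no proper prefix has this property. Its length lies in $[n/C_1,n/c_1]$. For $x\in\Sigma$, let $x_{[i,j(i)]}$ be the critical word starting at position $i$. The function $j(i)$ is nondecreasing.

**Proposition 4.2.** *There are $\delta,c>0$ such that, for large $n$ and all $x$ outside a set of $\mu$-measure $e^{-cn}$, at least $n/2$ indices $i\in[0,n)$ satisfy $\kappa(x_{[i,j(i)]})\ge\delta e^{-n}$.*

Call $\mathbf w$ *right $D$-regular* if, for all $\mathbf v$,
$$e^{-D(1+|\mathbf v|)}\le\frac{\tilde\kappa(\mathbf{wv})}{\tilde\kappa(\mathbf w)}\le e^{D-2c_1|\mathbf v|}.\tag{4.4}$$
Left regularity is defined symmetrically. A bounded extension to the right preserves right regularity, with a larger $D$.

**Lemma 4.3.** *There are $D,c>0$ and, for each large $n$, a set $\mathcal W$ of right $D$-regular words such that:*

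*(a) with probability at least $1-e^{-cn}$, a sequence has a prefix in $\mathcal W$ shorter than $n/C_1$;*

*(b) if $\mathbf w\in\mathcal W$ and $|\mathbf w|+s\le n/c_1$, a random continuation of length $s$ produces no longer prefix in $\mathcal W$ with probability at most $De^{-cs}$.*

*Proof.* Put $\kappa_1(\mathbf w)=\max_{\mathbf u}e^{c_1|\mathbf u|}\kappa(\mathbf{uw})$ and $B=C_1/c_1^2$. By (4.3), for $|\mathbf w|\le2Bn$ the maximum is attained with $|\mathbf u|\le B'n$, for a constant $B'$.

For each word $\mathbf w_1$ of length $\lfloor n/(2C_1)\rfloor$, choose a past $p$ ending in $\mathbf w_1$ and carrying $\Omega$, as in Section 3.3. Let $W$ be its plaque. Consider the functions
$$e^{c_1|\mathbf u|}(\psi_{W,W'}-\psi_{W,W''}),$$
where $|\mathbf u|\le B'n$ and $W',W''$ are plaques of pasts ending in $\mathbf{uw}_1$. If $|\mathbf w_1\mathbf v|\le2Bn$, their largest oscillation on the part of $Y(p)$ with continuation $\mathbf v$ is $\kappa_1(\mathbf w_1\mathbf v)$.

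Choose a new $k$ so that Lemma 3.1 approximates these functions with error $O(e^{-3BC_1n})$. Add an auxiliary section of that size. By (4.3), the oscillations of the resulting models agree with $\kappa_1$ up to a factor $2$, for words of length at most $2Bn$.

Let $\mathcal W$ consist of the words $\mathbf w_1\mathbf v$ of length at most $n/c_1$, with $|\mathbf v|\in L\mathbb N$, whose model is tame. For $K$ and $r$ large, (a) follows from (3.5) and (3.6), and (b) follows from (3.6).

Let $\mathbf w\in\mathcal W$ have a model of size $\mathcal N$. Lemma 3.5, (3.2) and (3.7) give $\kappa_1(\mathbf w)\asymp\mathcal N$ and
$$c\,\mathcal Ne^{-C|\mathbf v|}\le\kappa_1(\mathbf{wv})\le C\mathcal Ne^{-4c_1|\mathbf v|}\qquad(|\mathbf v|\le Bn).$$
Thus (4.4) holds for $\kappa_1$ when $|\mathbf v|\le Bn$. When $|\mathbf v|>Bn$ it follows directly from (4.3). Since $\tilde\kappa(\mathbf w)=\max_{\mathbf v}e^{c_1|\mathbf v|}\kappa_1(\mathbf{wv})$, it holds for $\tilde\kappa$ too. ∎

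**Lemma 4.4.** *For each $\varepsilon>0$ there are $D',c>0$ with the following property, for large $n$. Outside a set of measure $e^{-cn}$, for all but $\varepsilon n$ indices $i$ in a given interval of length $3n/c_1$, the word $x_{[i,j(i)]}$ is right $D'$-regular and has $\tilde\kappa\ge e^{-n-D'}$.*

*Proof.* By Lemma 4.3(a), outside an exponentially small set, each $i$ has a last index $j^*(i)<j(i)$ with $x_{[i,j^*(i)]}\in\mathcal W$. Put $s(i)=j(i)-j^*(i)$. If $s(i)\le L'$, the conclusion holds at $i$ with $D'=D'(L')$. It remains to bound the probability that $\varepsilon n$ indices have $s(i)>L'$.

For $i<i'$, (4.2) and (4.4) give
$$e^{-n}\ge e^{c_1(i'-i)}\tilde\kappa(x_{[i,j(i')]})\ge e^{c_1(i'-i)-D(1+j(i')-j^*(i))}e^{-n}.$$
Put $B=2D/c_1$. It follows that $i'-i>B(s(i)+s(i'))$ implies $j^*(i')>j(i)$.

Apply Vitali's covering lemma to the intervals $[i-Bs(i),i+Bs(i)]$ with $s(i)>L'$. We obtain $i_1<\dots<i_q$ such that the intervals $[j^*(i_l),j(i_l)]$ are disjoint and ordered, and
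$$\sum_ls(i_l)\ge\varepsilon n/(7B).$$
Since $q\le Cn/L'$, the number of possible lists $(i_l,j^*(i_l),j(i_l))_l$ is at most $e^{\varepsilon'n}$, where $\varepsilon'\to0$ as $L'\to\infty$.

For a fixed list, reveal the symbols from left to right. By (2.1) and Lemma 4.3(b), the list occurs with probability at most
$$\prod_lDe^{-c(s(i_l)-1)}\le e^{-c\varepsilon n/(14B)}$$
if $L'$ is large. A union bound finishes the proof. ∎

*Proof of Proposition 4.2.* Apply Lemma 4.4 with $\varepsilon=1/4$, and call the resulting constant $D_1$. Let $i(j)$ be the largest $i$ with $\tilde\kappa(x_{[i,j]})\le e^{-n}$. For a nonexceptional $i$, (4.2) gives
$$i\le i(j(i))\le i+D_1/c_1.$$
In particular, on these indices $i\mapsto j(i)$ has multiplicity at most $1+D_1/c_1$.

Reversing the flow reverses words and preserves $\kappa$. Apply Lemma 4.4 to the reversed flow with $\varepsilon=(4+4D_1/c_1)^{-1}$. For at least $n/2$ indices $i$, the word $\mathbf w=x_{[i,j(i)]}$ is then right $D_1$-regular, has $\tilde\kappa(\mathbf w)\ge e^{-n-D_1}$, and is a bounded left extension of a left regular word. So it is also left $D_2$-regular, for some $D_2$.

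Let $\mathbf u,\mathbf v$ attain the maximum defining $\tilde\kappa(\mathbf w)$. By (4.2) and (4.4),
$$\tilde\kappa(\mathbf w)\le e^{c_1|\mathbf v|}\tilde\kappa(\mathbf{wv})\le e^{D_1-c_1|\mathbf v|}\tilde\kappa(\mathbf w).$$
Thus $c_1|\mathbf v|\le D_1$, and similarly $c_1|\mathbf u|\le D_2$. Therefore $\kappa(\mathbf w)\ge\kappa(\mathbf{uwv})\ge e^{-n-2D_1-D_2}$. ∎

## 5. Spectral estimates for Ruelle operators

We prove Theorem 2.1. Adding coboundaries, we may assume $L_f1=1$. Let $\mu$ be the equilibrium state of $f$. Section 4 depends on $\mu$ only through $p_*$, so all constants are uniform in $f$.

By [PP, Chapter 4], the spectral radius of $\mathcal L=L_{f+i\zeta\cdot\phi}$ is less than $1$ unless $\zeta\cdot\phi$ is cohomologous to a constant plus a continuous function with values in $2\pi\mathbb Z$. In that case $\zeta\cdot\Delta\in2\pi\mathbb Z$, which contradicts (4.3).

Now let $\zeta=b\hat\zeta$ with $b$ large, and put $n=\lceil\log b\rceil$. Call a critical word *active* if $\kappa(\mathbf w)\ge\delta e^{-n}$. For $x,y\in\Sigma^+$ write $x\sim y$ if they begin with the same critical word. If $x\wedge y$ is their common prefix, put
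$$d(x,y)=e^n\tilde\kappa(x\wedge y)+e^{-c_1|x\wedge y|}.$$
On each class this is an ultrametric bounded by $2$. Prefixing a symbol preserves $\sim$ and contracts $d$ by $e^{-c_1}$.

For a past $p$ with $p_0=x_0$, set
$$V_p(x,y)=\sum_{l\ge1}\zeta\cdot\big(\phi(p_{-l}\cdots p_{-1}x)-\phi(p_{-l}\cdots p_{-1}y)\big).$$
The differences $V_p-V_{p'}$ are values of $\zeta\cdot\Delta$, so $|V_p-V_{p'}|\le d$. Let $\mathcal C_E$ be the set of pairs $(h,H)$ with $H>0$ and $|h|\le H$ such that, for all $x\sim y$ and all $p$,
$$H(x)\le e^{Ed(x,y)}H(y),\qquad|h(x)e^{-iV_p(x,y)}-h(y)|\le E\,d(x,y)H(y).$$

Put $\mathcal QH=(L_fH^2)^{1/2}$, so that $\mathcal QH\ge L_fH$. For large $n$,
$$(h,H)\in\mathcal C_E\ \Longrightarrow\ (\mathcal Lh,\mathcal QH)\in\mathcal C_{e^{-c_1/2}E+C}.\tag{5.1}$$
To see this, in the term of $\mathcal Lh$ indexed by a symbol $j$, replace $p$ by a past with $p_{-1}=j$. This changes the phase by at most $d$. Then apply the hypothesis at $jx,jy$. The weights $e^{f(jx)}$ and $e^{f(jy)}$ have ratio $1+O(\theta^{|x\wedge y|})$, which is both $1+O(d)$ and $1+o(1)$.

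Fix $E$ so large that $e^{-c_1/2}E+C\le E-1$.

**Lemma 5.1.** *There are $m_1,m_2,\eta>0$ with the following property. For each $(h,H)\in\mathcal C_E$ there is a set $Z$ such that*
$$\big(\mathcal L^{m_1}h,\ (1-\eta1_Z)\mathcal Q^{m_1}H\big)\in\mathcal C_E,$$
*and $Z$ contains a cylinder $[\mathbf{wv}]$ with $|\mathbf v|=m_2$ for every active $\mathbf w$.*

*Proof.* Put $h'=\mathcal L^{m_1}h$ and $H'=\mathcal Q^{m_1}H$. For $|\mathbf u|=m_1$ put $h_{\mathbf u}(x)=e^{i\zeta\cdot\phi^{m_1}(\mathbf ux)}h(\mathbf ux)$, where superscripts denote Birkhoff sums. Then
$$H'(x)^2-|h'(x)|^2=\sum_{\mathbf u}e^{f^{m_1}(\mathbf ux)}\Big(H(\mathbf ux)^2-|h_{\mathbf u}(x)|^2+|h_{\mathbf u}(x)-h'(x)|^2\Big).$$

For an active $\mathbf w$, choose $x,y\in[\mathbf w]$ and pasts $p,p'$ with
$$\delta/3\le|V_p(x,y)-V_{p'}(x,y)|\le1.$$
Suppose $|h'|^2\ge(1-\eta_0)H'^2$ at both $x$ and $y$, where $\eta_0$ is so small that $\eta_1=(\eta_0e^{m_1\|f\|_\infty})^{1/2}\le1/2$. The identity gives $|h_{\mathbf u}-h'|\le\eta_1H'$ and $H(\mathbf u\,\cdot)\le3H'$ at both points. Taking $\mathbf u=p_{-m_1}\cdots p_{-1}$ and using the cone condition, we get
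$$|h'(x)e^{-iV_p(x,y)}-h'(y)|\le(2\eta_1+6Ee^{-c_1m_1})e^{2E}H'(x).$$
The same holds for $p'$. However, $|h'(x)|\,|e^{-iV_p}-e^{-iV_{p'}}|\ge\delta H'(x)/12$. This is a contradiction if $m_1$ is large and then $\eta_0$ is small.

So $|h'|\le(1-\eta_0/2)H'$ at some point of $[\mathbf w]$. Since $(h',H')\in\mathcal C_{E-1}$, we have $|h'|\le(1-\eta_0/4)H'$ on a $d$-ball in $[\mathbf w]$ of a fixed radius $\eta_2$. This ball contains a cylinder of bounded relative length $m_2$.

Let $Z$ be the union of these balls. On each class $|1_Z(x)-1_Z(y)|\le d(x,y)/\eta_2$. Hence any sufficiently small $\eta$ works. ∎

Let $(h,1)\in\mathcal C_E$, and let $S\subset[m_1,n)$ be an $m_1$-separated set of integers. Apply Lemma 5.1 on the steps $(i-m_1,i]$ for $i\in S$, and (5.1) on the other steps. Since $L_f^*\mu=\mu$, we obtain sets $Z_i$ with
$$\int|\mathcal L^nh|^2d\mu\le\int\prod_{i\in S}\big(1-\eta1_{Z_i}(\sigma^ix)\big)\,d\mu(x).\tag{5.2}$$

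Let $N_S(x)$ be the number of $i\in S$ at which an active word starts. By (4.2), boundedly many active words end at any one position. Reveal $x$ from left to right. Whenever an active word starting at some $i\in S$ ends and no trial is in progress, test whether the next $m_2$ symbols are those prescribed by $Z_i$. There are at least $cN_S(x)$ trials, and each succeeds with conditional probability at least $p_*^{m_2}$. Thus, for any fixed $c'>0$, the right side of (5.2) is at most
$$Ce^{-cn}+\mu\{N_S<c'n\}.$$

Now choose $S$ at random. Mark integers independently with probability $1/2$, and put $i\in S$ if $i$ is marked and its $m_1$ predecessors are not. Membership events for indices more than $m_1$ apart are independent. By Proposition 4.2 and Fubini's theorem, the mean of $\mu\{N_S<c'n\}$ is exponentially small for small $c'$. Hence
$$\int|\mathcal L^nh|^2d\mu\le Ce^{-cn}.\tag{5.3}$$

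Finally, let $\|h\|_{(b)}=\|h\|_\infty+|h|_\theta/b\le1$. Then $(h,1)\in\mathcal C_{Cb}$, and $O(n)$ applications of (5.1) bring this pair into $\mathcal C_E$. We apply (5.3), and then successively the standard inequalities [PP, Chapters 2 and 4]
$$|\mathcal L^mh|^2\le L_f^m|h|^2\le\int|h|^2d\mu+Cb\,e^{-cm}\|h\|_{(b)}^2,$$
$$|\mathcal L^mh|_\theta\le Cb\|h\|_\infty+\theta^m|h|_\theta,$$
each with $m$ a large multiple of $n$. We get $\|\mathcal L^{C'n}\|_{(b)}\le e^{-cn}$ for an integer $C'$ and some $c\in(0,1]$. Also $\sup_m\|\mathcal L^m\|_{(b)}\le C$. Iteration proves Theorem 2.1. ∎

## 6. Representation and meromorphic extension of $Z(s,z)$

In this section $\Lambda$ is any basic set, and $G$ is Hölder and flow independent. By Theorem 2.1 this includes the setting of Theorem 1.3. Let $z=\xi+i\omega$, with $\xi$ in a compact set. For Lipschitz functions $\Phi^\pm$ put
$$\Gamma_z(T)=\int\Phi^-\,(\Phi^+\circ\varphi_T)\,e^{zG^T}dm_F,\qquad Z(s,z)=\int_0^\infty e^{-sT}\Gamma_z(T)\,dT.$$
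The Gibbs property of $m_F$ and $m_{F+\xi G}$ gives $|\Gamma_z(T)|\le Ce^{\beta(\xi)T}$.

Sorting orbit segments by their number of returns, we find, for $\operatorname{Re}s>\beta(\xi)$,
$$Z(s,z)=Z_0(s,z)+\frac1{\int\tau\,d\mu}\sum_{n\ge1}\int B^-\,e^{zg^n-s\tau^n}\,(B^+\circ\sigma^n)\,d\mu,\tag{6.1}$$
where
$$B^\pm(x)=\int_0^{\tau(x)}\Phi^\pm(\varphi_t\pi x)\,e^{\pm(zG^t(\pi x)-st)}dt.$$
The term $Z_0$ is entire and bounded in vertical strips.

Replace $(\tau,g)$ in the exponent by the one-sided function $\phi$, keeping the same letters, and absorb the coboundary into $B^\pm$. Take $f$ one-sided with $L_f1=1$. Put
$$\mathcal L_{s,z}=L_{f+zg-s\tau},\qquad\zeta=(-\operatorname{Im}s,\omega),\qquad P=\Pr\nolimits_\sigma(f+\xi g-\tau\operatorname{Re}s).$$

The function $B^+$ still depends on the past. Write $B^+=\sum_{l\ge0}B_l$, where $B_l$ depends only on the coordinates $\ge-l$ and $\|B_l\|_\infty\le C(1+|\zeta|)\theta^l$. The terms of (6.1) with $l>n$ are $O((1+|\zeta|)\theta^le^{nP})$.

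In the terms with $l\le n$, we may replace $B^-$ by its conditional expectation $\bar B$ given the future. This function lies in $\mathcal F_\theta$, with norm $O(1+|\zeta|)$. Such a term equals $\mathcal M_l(\mathcal L_{s,z}^{n-l}\bar B)$, where
$$\mathcal M_l(h)=\int e^{zg^l-s\tau^l}(B_l\circ\sigma^l)\,h\,d\mu,\qquad\|\mathcal M_l\|\le C(1+|\zeta|)(\theta e^P)^l.$$
Since $P=0$ on the line $\operatorname{Re}s=\beta(\xi)$, summation gives
$$Z(s,z)=Z_1(s,z)+\mathcal M\big((1-\mathcal L_{s,z})^{-1}\bar B\big).\tag{6.2}$$
Here $Z_1$ and the functional $\mathcal M$ are holomorphic and $O(1+|\zeta|)$ in a strip $|\operatorname{Re}s-\beta(\xi)|\le\epsilon_0$.

On the line $\operatorname{Re}s=\beta(\xi)$, the operator $1-\mathcal L_{s,z}$ is invertible unless all periods of $\zeta\cdot\phi$ lie in $2\pi\mathbb Z$ [PP, Chapter 4]. By flow independence, this happens only for $\zeta=0$. Near that point, perturbation of the simple leading eigenvalue gives at most a simple pole, at $s=\beta(z)$, with holomorphic residue $\mathcal R(z)$. Fix a small $\omega_0$ and set
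$$\Gamma^\flat_z(T)=\Gamma_z(T)-1_{|\omega|\le\omega_0}\mathcal R(z)e^{\beta(z)T}.$$
Its Laplace transform $Z^\flat$ is holomorphic in $s$ across the line $\operatorname{Re}s=\beta(\xi)$, locally uniformly in $z$.

Let $C(a)$ be the value of $\mathcal R(\xi(a))$ for $\Phi^\pm=1$. It is positive, because for real $s,z$ the $n$-th term of (6.1) is comparable to $e^{nP}$.

For general weights, (6.2) shows that $\mathcal R(\xi)$ is the product of a functional of $\Phi^-$ and a functional of $\Phi^+$. It is nonnegative when both weights are. Hence there are probability measures $\nu_a^\pm$ on $\Lambda$ such that
$$\mathcal R(\xi(a))=C(a)\,\nu_a^-(\Phi^-)\,\nu_a^+(\Phi^+).$$
Bounding $B^+$ by its supremum in (6.1), we also get, for continuous $\Phi\ge0$,
$$\nu_a^+(\Phi)\le C\sup_{x\in\Lambda}\int_0^{\max\tau}\Phi(\varphi_tx)\,dt,\tag{6.3}$$
where $\tau$ is the original return time.

## 7. Asymptotics of $P_{T,a}$

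Throughout this section $\xi=\xi(a)$.

### 7.1. Proof of Theorem 1.3

Take $\Phi^\pm=1$. By Theorem 2.1 and (6.2), for small $\epsilon_0$, the function $Z^\flat$ is holomorphic in $s$ and $O((1+|\zeta|)^4)$ in the whole strip.

Convolve $\Gamma_z^\flat$ with a smooth probability density supported in $[-\eta,\eta]$. Shifting the contour of Laplace inversion to $\operatorname{Re}s=\beta(\xi)-\epsilon_0$ bounds the result by
$$C\eta^{-5}(1+|\omega|)^4e^{(\beta(\xi)-\epsilon_0)T}.$$
Also $|\partial_T\Gamma_z^\flat|\le C(1+|\omega|)e^{\beta(\xi)T}$. Taking $\eta=e^{-\epsilon_0T/6}$ gives
$$|\Gamma_z^\flat(T)|\le C(1+|\omega|)^4e^{(\beta(\xi)-\epsilon_0/6)T}.\tag{7.1}$$

Let $\nu_T$ be the image of $e^{\xi G^T-\beta(\xi)T}m_F$ under $G^T-aT$. Then $dP_{T,a}=e^{\gamma(a)T-\xi y}d\nu_T(y)$. The polar term corresponds to the bounded density
$$p_T(y)=\frac1{2\pi}\int_{-\omega_0}^{\omega_0}\mathcal R(\xi+i\omega)\,e^{T(\beta(\xi+i\omega)-\beta(\xi)-ia\omega)}e^{-i\omega y}\,d\omega.$$
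By Laplace's method, uniformly for $|y|\le1$,
$$p_T(y)=\frac{C(a)}{\sqrt{2\pi T\beta''(\xi)}}\big(1+O(1/T)\big).$$

For any interval $I$ and any $N\ge1$ there are Selberg functions $\chi_-\le1_I\le\chi_+$, with Fourier transforms supported in $[-N,N]$ and $\int(\chi_+-\chi_-)\le C/N$; see [V]. Fourier inversion and (7.1) give, for $I\subset[-1,1]$,
$$\nu_T(I)=\int_Ip_T(y)\,dy+O\big(N^{-1}+N^5e^{-\epsilon_0T/6}\big).$$
Take $N=e^{\epsilon_0T/36}$ and insert the weight $e^{-\xi y}$ by integration by parts. This proves (1.1) with $\epsilon=\epsilon_0/72$. ∎

### 7.2. A Tauberian lemma

The next statement is a large deviation form of the mixing local limit theorem (cf. [DN], [W]).

**Lemma 7.1.** *Let $G$ be flow independent, $T\to\infty$ and $a\to a_0\in\Gamma_G$. For $\Phi\in C_c(\Lambda^2\times\mathbb R)$,*
$$\frac{\sqrt{2\pi T\beta''(\xi)}}{C(a)e^{\gamma(a)T}}\int\Phi(x,\varphi_Tx,G^T(x)-aT)\,dm_F\longrightarrow\int\Phi\,e^{-\xi(a_0)y}\,d\nu_{a_0}^-\,d\nu_{a_0}^+\,dy.$$

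*Proof.* Let $\tilde\nu_T$ be the image of $e^{\xi G^T-\beta(\xi)T}m_F$ under $x\mapsto(x,\varphi_Tx,G^T(x)-aT)$. Put $\tilde\nu_T=0$ and $\Gamma_z(T)=0$ for $T<0$. Consider the positive measures
$$\lambda_T=\sqrt{2\pi T\beta''(\xi)}\;\tilde\nu_{T+t}\,dt\qquad\text{on }\Lambda^2\times\mathbb R^2.$$
Test them against $\Phi^-(x)\Phi^+(x')k_1(y)k_2(t)$, with $\hat k_1,\hat k_2\in C_c^\infty$. The result is
$$\frac{\sqrt{2\pi T\beta''(\xi)}}{2\pi}\iint\hat k_1(\omega)k_2(t)\,e^{-(\beta(\xi)+ia\omega)(T+t)}\,\Gamma_z(T+t)\,dt\,d\omega.$$

For the part $\Gamma_z^\flat$, the integral in $t$ equals
$$\frac1{2\pi}\int e^{ibT}\hat k_2(-b)\,Z^\flat(\beta(\xi)+ia\omega+ib,z)\,db.$$
This is $O(1/T)$, by integration by parts. By Laplace's method, the polar part contributes $\mathcal R(\xi(a_0))\int k_1\int k_2$ in the limit.

We may take for $k_1,k_2$ a fixed strictly positive function multiplied by arbitrary characters. Lévy's continuity theorem and the Stone–Weierstrass theorem then show that $\lambda_T$ converges vaguely to $C(a_0)\,\nu_{a_0}^-\times\nu_{a_0}^+\times dy\,dt$.

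Finally, by uniform continuity, $|\tilde\nu_{T+t}(\Phi)-\tilde\nu_T(\Phi)|\le\varepsilon(t)\,\tilde\nu_{T+t}(\mathcal K)$ for a fixed compact set $\mathcal K$, where $\varepsilon(t)\to0$ as $t\to0$. Average over a short interval of $t$, let $T\to\infty$, and shrink the interval. Replacing $\Phi$ by $e^{-\xi y}\Phi$ gives the lemma. ∎

### 7.3. Proof of Theorem 1.4

Apply (6.3) to $\Phi=(1-l|G-c|)_+$ and let $l\to\infty$. By the hypothesis on level sets and Dini's theorem, $\nu_a^+\{G=c\}=0$ for every $c$. Therefore
$$G(x)\ne G(x')\quad\text{for }\nu_a^-\times\nu_a^+\text{-almost every }(x,x').\tag{7.2}$$

Put $Y=G^T-aT$ and $v=G\circ\varphi_T-G$. Then $\frac d{dt}Y(\varphi_tx)=v(\varphi_tx)$. Given $\eta\in(0,1/2)$, choose $h\in(0,\eta)$ such that $|G\circ\varphi_t-G|\le\eta^2/2$ for $|t|\le h$. This choice does not depend on $T$.

If $|v(x)|>\eta$, the function $t\mapsto Y(\varphi_tx)$ is monotone on $[-h,h]$, with speed between $(1-\eta)|v(x)|$ and $(1+\eta)|v(x)|$. By invariance of $m_F$ and a change of variable, for every Borel set $E$,
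$$P_{T,a}(E)=\int\frac1{2h}\int_{-h}^h1_E(Y(\varphi_tx))\,dt\,dm_F\ \ge\ \int_E\left(\int_{|v|>\eta}\frac{1_{\{|Y-y|<(1-\eta)h|v|\}}}{2h(1+\eta)|v|}\,dm_F\right)dy.$$

The inner integrand, including the restriction $|v|>\eta$, is a lower semicontinuous function of $(x,\varphi_Tx,Y-y)$. Let $T\to\infty$ and $a\to a_0$, and apply Lemma 7.1 to its continuous minorants. Uniformly for $|y|\le2$, the bracket divided by the density of $Q_{T,a}$ has lower limit at least
$$(1-C\eta)\,(\nu_{a_0}^-\times\nu_{a_0}^+)\{|G(x')-G(x)|>\eta\}.$$
By (7.2), this tends to $1$ as $\eta\to0$.

Since $J$ is compact, we conclude that $P_{T,a}\ge(1-o(1))Q_{T,a}$ as measures on $[-2,2]$, uniformly in $a\in J$. Their total masses on $[-2,2]$ are asymptotic, by Lemma 7.1. Hence
$$|P_{T,a}-Q_{T,a}|([-2,2])\le\varepsilon_TQ_{T,a}([-2,2]),\qquad\varepsilon_T\to0.$$
This proves (a).

For (b), apply the Hardy–Littlewood maximal inequality to this difference. Outside a set of $y\in[-1,1]$ of measure $O(\sqrt{\varepsilon_T})$, the ratio of $P_{T,a}$ to $Q_{T,a}$ on $(y-\rho,y+\rho)$ is $1+O(\sqrt{\varepsilon_T})$ for all $\rho\le1$.

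Replacing $a$ by $a+y/T$ translates $P_{T,a}$ exactly. It translates $Q_{T,a}$ up to a factor $1+O(1/T)$, because $\gamma'=-\xi$. Covering $J$ by $O(T)$ intervals of length $2/T$ proves (b). ∎

## 8. Sharpness of the assumptions

*Proof of Theorem 1.5.* (a) Choose $u$ so that $\varpi+du$ vanishes on a ball $O$, and replace $G$ by $G+Xu$. If $x$ and $\varphi_Tx$ lie in $O$, then $G^T(x)$ is a constant multiple of $T$ plus the period of $\varpi$ on a loop of length $O(T)$. It therefore takes $O(T^{b_1(M)})$ values.

By mixing, these $x$ form a set of measure at least $c>0$. By the ergodic theorem, we may also require $G^T(x)/T$ to be within $o(1)$ of $\int G\,dm_F$. One of the values, $a_TT$, then has probability at least $cT^{-b_1(M)}$.

(b) Take a small flow box with coordinates $(y,t)$, where $y$ ranges over the unit disc. Choose it disjoint from some closed geodesic and its reverse. In the box put
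$$G(y,t)=\chi(t)\,\mathfrak c(1-|y|),$$
and put $G=0$ outside. Here $\mathfrak c$ is the Cantor function and $\chi\ge0$ is a smooth bump function of integral $1$.

Every closed form on the unit tangent bundle is cohomologous to one from the surface. For such a form, $\varpi(X)$ is odd under reversal of the velocity. Suppose $t_0+t_1G$ is cohomologous to $\varpi(X)$. Integration over the two chosen orbits gives $t_0=0$, and integration against the Liouville measure gives $t_1=0$.

The set where $\mathfrak c(1-|y|)\notin2^{-l}\mathbb Z$ has area $O((2/3)^l)$. For $l=\lceil10\log T\rceil$, an orbit of length $T$ crosses it with probability $o(1)$. If the orbit avoids this set and both its ends lie outside the box, then $G^T\in2^{-l}\mathbb Z\cap[0,CT]$. We conclude as in (a).

(c) Take a closed orbit $\mathcal O$ on which the mean $a$ of $G$ lies in $\Gamma_G$. Let $F=-K\operatorname{dist}(\cdot,\mathcal O)$. By upper semicontinuity of entropy, $\Pr(F)\to0$ as $K\to\infty$.

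Let $T$ be a multiple of the period. Points that shadow $\mathcal O$ during $[-S,T+S]$ satisfy $|G^T-aT|\le Ce^{-\lambda S}$, where $\lambda$ is a hyperbolicity rate. By the Gibbs property, they have measure at least $ce^{-\Pr(F)(T+2S)}$. Take $S=2\epsilon T/\lambda$ and $K$ large. Then $P_{T,a}(I_T)\ge ce^{-\epsilon T/2}$, whereas $Q_{T,a}(I_T)\le Ce^{-\epsilon T}$. ∎

**Remark 8.1.** Flow independence does not exclude case (a). On a closed hyperbolic surface, take $G=\varpi(X)$, where $\varpi$ has two incommensurable periods. If $t_0+t_1G$ has integer periods, comparing geodesics with their reverses gives $t_0=0$, and then $t_1=0$.

A similar example applies in the setting of [PS3]. Suppose that $\Lambda$ satisfies the Standing Assumptions of that paper and has totally disconnected cross-sections. Take a fine Markov family with disjoint rectangles. On the $i$-th box put $G=1+c_i\chi(t)$, where $\chi$ is a bump function of the flow time and the $c_i>0$ are rationally independent. This $G$ is constant on stable leaves.

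It is also flow independent. If $t_0+t_1G$ has integer periods, non-integrability forces $t_0+t_1=0$, and the choice of the $c_i$ then forces $t_1=0$. As in (a), however, $G^T$ has atoms of polynomial size. These are incompatible with an upper bound in exponentially small intervals that is uniform in $a$. So Theorem 1.3 of [PS3] needs a further condition on $G$. The spectral estimate quoted there as Theorem 2.1 needs one too, as the choice $g=\tau$, $w=b$ shows.

## References

[B] R. Bowen, *Symbolic dynamics for hyperbolic flows*, Amer. J. Math. 95 (1973), 429–460.

[BR] R. Bowen and D. Ruelle, *The ergodic theory of Axiom A flows*, Invent. Math. 29 (1975), 181–202.

[D] D. Dolgopyat, *On decay of correlations in Anosov flows*, Ann. of Math. 147 (1998), 357–390.

[DN] D. Dolgopyat and P. Nándori, *On mixing and the local central limit theorem for hyperbolic flows*, arXiv:1710.08568.

[DQ] C. Dong and Q. Qiao, *Mixing local limit theorems and Edgeworth expansions for algebraic automorphisms and homogeneous flows*, arXiv:2612.28054.

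[DJ] S. Dyatlov and L. Jin, *Dolgopyat's method and the fractal uncertainty principle*, Anal. PDE 11 (2018), 1457–1485.

[EPZ] A. Eskin, R. Potrie and Z. Zhang, *Geometric properties of partially hyperbolic measures and applications to measure rigidity*, arXiv:2302.12981.

[GR] A. Gogolev and F. Rodriguez Hertz, *Abelian Livshits theorems and geometric applications*, arXiv:2004.14431.

[J] J.-L. Journé, *A regularity lemma for functions of several variables*, Rev. Mat. Iberoamericana 4 (1988), 187–193.

[PP] W. Parry and M. Pollicott, *Zeta functions and the periodic orbit structure of hyperbolic dynamics*, Astérisque 187–188 (1990).

[PS1] V. Petkov and L. Stoyanov, *Sharp large deviations for some hyperbolic systems*, arXiv:1206.2013.

[PS2] V. Petkov and L. Stoyanov, *Spectral estimates for Ruelle operators with two parameters and sharp large deviations*, arXiv:1811.04811.

[PS3] V. Petkov and L. Stoyanov, *Sharp large deviations for hyperbolic flows*, arXiv:2002.11007.

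[PoS] M. Pollicott and R. Sharp, *Large deviations, fluctuations and shrinking intervals*, Comm. Math. Phys. 290 (2009), 321–334.

[TZ] M. Tsujii and Z. Zhang, *Smooth mixing Anosov flows in dimension three are exponentially mixing*, Ann. of Math. 197 (2023), 65–158.

[V] J. Vaaler, *Some extremal functions in Fourier analysis*, Bull. Amer. Math. Soc. 12 (1985), 183–216.

[W] S. Waddington, *Large deviation asymptotics for Anosov flows*, Ann. Inst. H. Poincaré Anal. Non Linéaire 13 (1996), 445–484.

[Wu] W. Wu, *Exponential mixing of frame flows in negative curvature*, arXiv:2612.32366.
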